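\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{From ABC to KPZ by the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

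\begin{document}
\maketitle

\begin{abstract}
Cannizzaro, Gon\c calves, Misturini and Occelli showed that the two normal modes of the weakly asymmetric $ABC$ model on a ring converge, in equilibrium, to Ornstein--Uhlenbeck or stochastic Burgers equations which interact only through their total masses. We give a short proof of their theorem. The asymmetric current of the model is exactly the error term in the product rule for the symmetric generator. This gives the second order Boltzmann--Gibbs principle in one step, with no block estimate, multiscale analysis or spectral gap. The crossed terms are then handled by the classical Riemann--Lebesgue lemma. The proof is the same for any number of species and any densities.
\end{abstract}

\section{Introduction}

In a conservative particle system, the conserved quantities fluctuate around their equilibrium values, and one would like to describe these fluctuations by a stochastic PDE. The obstacle is that their evolution involves microscopic currents, which have to be expressed through the fluctuation fields themselves. This article concerns a model with several conservation laws in which an algebraic identity does most of that work.

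\subsection{One conservation law}

For the exclusion process with asymmetry $N^{-1/2}$, Bertini and Giacomin \cite{BG} obtained the stochastic Burgers equation through a microscopic Cole--Hopf transform. Gon\c calves and Jara \cite{GJ14} found a more robust approach. Their second order Boltzmann--Gibbs principle replaces the time integral of the current by that of a quadratic function of the averaged density. It is proved by a one-block estimate, followed by an iteration in which the size of the block is doubled repeatedly. A version that needs no spectral gap is given in \cite{GJS}. The limit points are energy solutions \cite{GJ14,GuJ}, which Gubinelli and Perkowski \cite{GP} proved to be unique.

\subsection{The particle exchange model}

When there are several conservation laws, nonlinear fluctuating hydrodynamics \cite{Sp} singles out certain combinations of the conserved fields, the normal modes. It predicts that products of modes with different velocities are negligible. Cannizzaro, Gon\c calves, Misturini and Occelli \cite{ABC} examined this prediction for three species on a ring, where a pair of neighbours $(\alpha,\beta)$ is exchanged at rate $1+(E_\alpha-E_\beta)/(2N^\gamma)$. They showed that all that remains of the product of the two modes is a transport term proportional to a total mass.

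Their proof extends the multiscale argument of \cite{GJS} twice, first to several species and then to smooth averages. It also develops a Riemann--Lebesgue lemma for processes with moment bounds on their increments, and it computes the martingales separately in several cases. Related results have since been obtained for oscillator chains \cite{HO}, for the $ABC$ model with long jumps on $\Z$ \cite{CCGO}, and for a family of models on $\Z$ which contains the $ABC$ model \cite{DS}. The replacement of the current rests on one-block and two-block estimates in \cite{CCGO}, and on a spectral gap and the equivalence of ensembles in \cite{DS}.

\subsection{Our contribution}

We prove the main theorem of \cite{ABC} without these tools. Let $\cS$ be the symmetric part of the generator, and let $Y_p^\phi$ be the $p$-th Fourier mode of the fluctuation field of a conserved quantity $\phi$. It is an eigenfunction, $\cS Y^\phi_p=-|d_p|^2Y^\phi_p$, with $d_p\approx2\pi\ii p$. The product rule gives
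\begin{equation}\label{eq:intro}
\cS\big(Y^\phi_pY^E_q\big)=-\big(|d_p|^2+|d_q|^2\big)Y^\phi_pY^E_q+\frac{2d_pd_q}{N}\,J^{\phi,E}_{p+q},
\end{equation}
and $J^{\phi,E}_k$ turns out to be exactly the $k$-th Fourier mode of the asymmetric current of $\phi$. Divide \eqref{eq:intro} by $|d_p|^2+|d_q|^2$ and sum over $p+q=k$, $|q|>K$. Up to a vanishing error, this writes the current as a linear term, plus finitely many products of modes, plus $\cS G$ for an explicit $G$ with Dirichlet form $O(1/K)$. That is the Boltzmann--Gibbs principle.

In this form the principle also shortens the remaining steps. Its error is small uniformly in time, so tightness needs no estimate on the increments of the current. Only finitely many crossed products are left, and the classical Riemann--Lebesgue lemma applies to them path by path. Finally, the normal modes are the eigenvectors of a symmetric operator, so no cases have to be distinguished. Apart from textbook probability, the only result we quote is the uniqueness theorem of \cite{GP} for the scalar equation, which \cite{ABC} also uses.

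Several ideas are borrowed. Solving a Poisson equation for the symmetric generator and adding forward and backward martingales \cite{LZ,KLO} is the It\^o trick of Gubinelli and Jara \cite{GuJ}, and $G$ is a lattice analogue of their corrector. For one-species exclusion, the closest works are those of Assing \cite{As}, who replaces the quadratic current by a resolvent method, and of Jara \cite{Ja}, who studies the evolution of quadratic fields under the symmetric dynamics. See also \cite{EFX} for resolvent equations in Fourier coordinates. The idea that crossed terms vanish by oscillation is due to \cite{ABC}, where it is also remarked that random frames remove the transport terms. The orthogonality of the normal modes appears in \cite{ABC} and, more generally, in \cite{DS}. What we add is the use of \eqref{eq:intro} and the proof built on it. Unlike block estimates, this identity depends on the particular form of the current.

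\subsection{Outline}

Section \ref{sec:results} contains the definitions and the theorem. Section \ref{sec:mart} gives the martingale decomposition of a Fourier mode, and Section \ref{sec:proof} deduces the theorem from it. The Boltzmann--Gibbs principle is proved in Section \ref{sec:BG}. Appendix \ref{app} computes the constants for three species.

\section{Statement of results}\label{sec:results}

\subsection{The model}

Let $\Sigma$ be a set of $n+1\ge2$ species and $\rho$ a probability on $\Sigma$ with full support. Fix $E\colon\Sigma\to\R$ and $\gamma\ge1/2$. The setting of \cite{ABC} is $\Sigma=\{A,B,C\}$ with $\rho$ uniform. For the hydrodynamics with general $n$, see \cite{SZ}. Only differences of values of $E$ matter, so we assume $\rho(E)=0$.

Configurations are elements $\eta$ of $\Sigma^{\T_N}$, where $\T_N=\Z/N\Z$. For $\phi\colon\Sigma\to\R$ write $\phi_x=\phi(\eta(x))$. Set $\nabla_zF(\eta)=F(\eta^{z,z+1})-F(\eta)$, where $\eta^{z,z+1}$ is $\eta$ with the particles at $z$ and $z+1$ exchanged. In the diffusive time scale the generator is
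\[
L_N=\cS+\cA,\qquad \cS=N^2\sum_{z\in\T_N}\nabla_z,\qquad
\cA=\frac{N^{2-\gamma}}2\sum_{z\in\T_N}(E_z-E_{z+1})\nabla_z .
\]
We take $N$ large enough that the rates lie in $[0,2N^2]$.

The product measure $\nu=\rho^{\otimes\T_N}$ is invariant under exchanges, so $\cS$ is symmetric in $L^2(\nu)$. The operator $\cA$ is antisymmetric, because $\sum_z(E_z-E_{z+1})=0$ and $E_z-E_{z+1}$ changes sign under the exchange at $z$. Hence $\nu$ is invariant and $L_N^*=\cS-\cA$. We always consider the stationary process $(\eta_t)$ started from $\nu$. Its time reversal is the same model with $E$ replaced by $-E$.

\subsection{Fluctuation fields}

The operator $V\phi=E\phi-\rho(E\phi)$ is symmetric on the $n$-dimensional space of centred functions in $L^2(\rho)$. Fix an orthogonal basis of real eigenvectors $\phi^1,\dots,\phi^n$. These are the normal modes. Define $w_i$, $\sigma_i^2$ and $g_i$ by
\begin{equation}\label{eq:modes}
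V\phi^i=w_i\phi^i,\qquad \sigma_i^2=\rho\big((\phi^i)^2\big),\qquad E=\sum_{j=1}^ng_j\phi^j .
\end{equation}

\begin{lem}\label{lem:hyp}
If $g_j\ne0$, then $w_i\neq w_j$ for all $i\ne j$.
\end{lem}

\begin{proof}
The function $(E-w_j)\phi^j$ equals the constant $\rho(E\phi^j)=g_j\sigma_j^2\neq0$, so $E-w_j$ vanishes nowhere. Every eigenvector with eigenvalue $w_j$ is therefore a multiple of $1/(E-w_j)$.
\end{proof}

For a smooth function $f$ on $\T=\R/\Z$, the $i$-th fluctuation field is
\begin{equation}\label{eq:field}
Z^{N,i}_t(f)=\frac1{\sqrt N}\sum_{x\in\T_N}f\big(\tfrac xN-X^{N,i}_t\big)\,\phi^i(\eta_t(x)),
\qquad X_t^{N,i}=w_iN^{1-\gamma}t .
\end{equation}
Let $e_k(u)=e^{2\pi\ii ku}$ and $\hat f(k)=\int_\T fe_{-k}$. The mass $\bar Z^{N,i}=Z_t^{N,i}(e_0)$ depends neither on $t$ nor on the frame $X^{N,i}$. A bar will always denote the mass of a distribution. We view the fields as elements of the Sobolev space $H^{-3}$, whose squared norm is $\sum_k(1+k^2)^{-3}|Z(e_k)|^2$.

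For the $ABC$ model with $\rho$ uniform we label the modes by $\pm$. Let $\bar\xi^\alpha=\one_{\{\alpha\}}-\frac13$ and
\[
\mathsf a=E_A-E_C,\quad \mathsf b=E_B-E_C,\quad
\delta=\tfrac23\sqrt{\mathsf a^2+\mathsf b^2-\mathsf a\mathsf b},\quad
c_\pm=\mathsf a-\mathsf b\pm\tfrac32\delta .
\]
Appendix \ref{app} shows that we may take $\phi^\pm=\bar\xi^A+D_\pm\bar\xi^B$, with $\sigma_\pm^2=\frac29(1-D_\pm+D_\pm^2)$ and the following values.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c|c|c}
\text{Case}&D_+&D_-&w_\pm&g_+&g_-\\\hline
\textbf{(I)}\ \ E_A=E_B&-1&1&\pm\mathsf a/3&0&\mathsf a\\
\textbf{(II)}\ \ E_B=E_C&2&0&\mp\mathsf a/3&0&\mathsf a\\
\textbf{(III)}\ \ \mathsf a,\mathsf b\ne0&c_-/\mathsf a&c_+/\mathsf a&\pm\delta/2&
\frac{\mathsf a}{3\delta}(c_+-\mathsf b)&\frac{\mathsf a}{3\delta}(\mathsf b-c_-)
\end{array}
\end{equation}
The case $E_A=E_C$ is \textbf{(II)} after exchanging the names $A$ and $B$. With these choices, \eqref{eq:field} gives exactly the fields of \cite{ABC}, whose velocities are $v_\pm=w_\pm N^{-\gamma}$.

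\subsection{Energy solutions}

The limiting system is
\begin{equation}\label{eq:SBE}
\dd Z^i_t=\big(\Delta Z^i_t+m_i\nabla Z^i_t+\lambda_i\nabla(Z^i_t)^2\big)\dd t+\sqrt{2\sigma_i^2}\,\nabla\dd W^i_t,\qquad 1\le i\le n,
\end{equation}
where the $W^i$ are independent cylindrical Brownian motions and each $m_i$ is a function of the masses $\bar Z=(\bar Z^1,\dots,\bar Z^n)$. Let $\iota$ be any bounded, compactly supported probability density on $\R$, and let $\iota_\eps$ be the periodisation of $\eps^{-1}\iota(\cdot/\eps)$. Set
\[
\cB^\eps_t[Z^i](f)=\int_0^t\!\int_\T(Z^i_s*\iota_\eps)^2(u)\,\nabla f(u)\,\dd u\,\dd s .
\]

\begin{defin}\label{def:energy}
A continuous distribution-valued process $Z=(Z^1,\dots,Z^n)$ is a \emph{stationary energy solution} of \eqref{eq:SBE} if the following hold for every $T>0$ and all smooth real $f,f'$.
\begin{itemize}
\item[(i)] For each $t$, the $Z^i_t$ are independent white noises of variances $\sigma_i^2$.
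\item[(ii)] For $0<\eps'\le\eps<1$ and $0\le s\le t\le T$, the increment over $[s,t]$ of $\cB^\eps[Z^i](f)-\cB^{\eps'}[Z^i](f)$ has second moment at most $C\eps(t-s)\|\nabla f\|_2^2$. We write $\cB_t[Z^i](f)$ for the $L^2$ limit of $\cB^\eps_t[Z^i](f)$.
\item[(iii)] In the filtration of $Z$, the processes
\[
\cM^i_t(f)=Z^i_t(f)-Z^i_0(f)-\int_0^tZ^i_s(\Delta f-m_i\nabla f)\,\dd s+\lambda_i\cB_t[Z^i](f)
\]
are continuous martingales with $\langle\cM^i(f),\cM^j(f')\rangle_t=\one_{i=j}\,2\sigma_i^2t\int_\T\nabla f\,\nabla f'$.
\item[(iv)] The process $(Z_{T-t})_{t\le T}$ satisfies (iii) with $(m_i,\lambda_i)$ replaced by $(-m_i,-\lambda_i)$.
\end{itemize}
\end{defin}

This is the notion used in \cite{ABC}, written for all components at once. The independence of the initial conditions is part of (i), and that of the noises is part of (iii). For $\lambda_i=0$ the $i$-th equation is an Ornstein--Uhlenbeck equation. We need uniqueness only for one component, with no mass and no transport.

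\begin{thm}[{\cite[Theorem 2.4 and its periodic version in Section 2.3]{GP}}]\label{thm:GP}
Let $W$ be a cylindrical Brownian motion on $\T$ in some filtration, and let $U$ be a continuous adapted distribution-valued process. Assume that
\begin{itemize}
\item each $U_t$ is a white noise of variance $\sigma^2$ with its zero Fourier mode removed;
\item $\cB[U](f)=\lim_{\eps\to0}\cB^\eps[U](f)$ has zero quadratic variation for every smooth $f$;
\item $U$ satisfies (iii) and (iv) with $n=1$, parameters $(m,\lambda,\sigma)=(0,\lambda,\sigma)$, and forward martingale $\cM(f)=-\sqrt{2\sigma^2}\,W(\nabla f)$.
\end{itemize}
Then $U=\Psi_{\lambda,\sigma}(U_0,W)$ almost surely, for a measurable map depending only on $\lambda$ and $\sigma$.
\end{thm}

For $\lambda\ne0$ the map is given by the Cole--Hopf formula $U=\lambda^{-1}\nabla\log\Theta$, where $\Theta$ solves the multiplicative stochastic heat equation driven by $W$. For $\lambda=0$ it is the solution map of the linear equation.

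\subsection{Main result}

\begin{thm}\label{thm:main}
For every $T>0$, the process $Z^N=(Z^{N,1},\dots,Z^{N,n})$ converges in law in $D([0,T];(H^{-3})^n)$ to a continuous process $Z$. The limit is a stationary energy solution of \eqref{eq:SBE} with
\begin{equation}\label{eq:coeff}
\lambda_i=\begin{cases}g_i&\text{if }\gamma=1/2,\\0&\text{if }\gamma>1/2,\end{cases}
\qquad\qquad m_i=\sum_{j\ne i}\lambda_j\bar Z^j .
\end{equation}
Its law is given by
\begin{equation}\label{eq:law}
Z^i_t(f)=\bar Z^i\hat f(0)+U^i_t\big(f(\,\cdot-(m_i+2\lambda_i\bar Z^i)t)\big),
\end{equation}
where $\bar Z,U^1,\dots,U^n$ are independent and $U^i$ is as in Theorem \ref{thm:GP} with parameters $\lambda_i,\sigma_i$.

In particular, for the $ABC$ model, $\lambda_\pm=m_\pm=0$ if $\gamma>1/2$. If $\gamma=1/2$, then $\lambda_\pm=g_\pm$ and $m_\pm=g_\mp\bar Z^\mp$, with $g_\pm$ as in \eqref{eq:table}.
\end{thm}

\begin{rem}
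The case of the $ABC$ model is the main theorem of \cite{ABC}, up to a correction of signs. In the arXiv version of that paper, $\lambda_\pm$ is printed with the opposite sign, and so is $m_\pm$ in Case \textbf{(III)}, where it is written for $E_C=0$. The sign can be checked in Case \textbf{(II)}. There the $A$ particles form an exclusion process with mean current $\mathsf aN^{-\gamma}\varrho(1-\varrho)$ at density $\varrho$. The quadratic part of $-\mathsf a\nabla[\varrho(1-\varrho)]$ is $+\mathsf a\nabla\varrho^2$, so $\lambda_-=E_A-E_C$.
\end{rem}

In the proof we allow in \eqref{eq:field} the more general frames
\begin{equation}\label{eq:frames}
X^{N,i}_t=\big(w_iN^{1-\gamma}+\ell_i(\bar Z^N)\big)(t-t_0),
\end{equation}
where $t_0\in\R$ and the linear forms $\ell_i$ on $\R^n$ are fixed. This costs nothing, because functions of the masses commute with every $\nabla_z$. The parameter $t_0$ is used for time reversal, and the $\ell_i$ are used to reduce to Theorem \ref{thm:GP}.

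The constants implicit in $\lesssim$ may depend on $T$ and on the fixed data: $\rho$, the functions on $\Sigma$ involved, the $\ell_i$ and $\iota$. They depend on nothing else.

\section{Associated martingales}\label{sec:mart}

For centred $\phi,\psi\colon\Sigma\to\R$ and $k\in\Z$, define
\begin{gather*}
Y^\phi_k=\frac1{\sqrt N}\sum_xe_k(\tfrac xN)\phi_x,\qquad
J^{\phi,\psi}_k=\frac12\sum_ze_k(\tfrac zN)(\phi_z-\phi_{z+1})(\psi_z-\psi_{z+1}),\\
d_k=N\big(e_k(\tfrac1N)-1\big),\qquad \mu_k=|d_k|^2=d_kd_{-k}.
\end{gather*}
We have $|d_k|\le2\pi|k|$ and $|d_k-2\pi\ii k|\lesssim k^2/N$, and also $|d_k|\ge4|k|$ when $|k|\le N/2$. Under $\nu$ the summands of $Y$ are independent and centred, those of $J$ are one-dependent, and all are bounded. Hence
\begin{equation}\label{eq:static}
\E|Y_k^\phi|^4\lesssim1,\qquad \E J_k^{\phi,\psi}=N\rho(\phi\psi)\one_{k\in N\Z},\qquad\Var J^{\phi,\psi}_k\lesssim N .
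\end{equation}
An exchange acts on a Fourier mode by
\begin{equation}\label{eq:grad}
\nabla_zY_k^\phi=N^{-3/2}d_k\,e_k(\tfrac zN)(\phi_z-\phi_{z+1}).
\end{equation}
Summing over $z$ gives
\begin{equation}\label{eq:gen}
\cS Y_k^\phi=-\mu_kY_k^\phi,\qquad \cA Y_k^\phi=N^{1/2-\gamma}d_kJ_k^{\phi,E}.
\end{equation}

We drop the index $N$ from the frames. Then $Z_t^{N,i}(e_k)=e_{-k}(X^i_t)Y_k^{\phi^i}(\eta_t)$. Let $\cM^{N,i}_t(e_k)$ be the Dynkin martingale of this function of $(t,\eta_t)$, and let $\cM^{N,i}_t$ be the distribution with these Fourier modes.

\begin{lem}\label{lem:mart}
We have $\E\sup_{t\le T}|\cM_t^{N,i}(e_k)|^2\lesssim k^2$. Any finite family of the $\cM^{N,i}(e_k)$ converges in law to a family of complex Brownian motions with the covariances in Definition \ref{def:energy}(iii), extended bilinearly.
\end{lem}

\begin{proof}
By \eqref{eq:grad}, the bilinear predictable bracket is
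\[
\langle\cM^{N,i}(e_k),\cM^{N,j}(e_l)\rangle_t
=d_kd_l\int_0^te_{-k}(X^i_s)e_{-l}(X^j_s)\Big(\frac2NJ^{\phi^i,\phi^j}_{k+l}(\eta_s)+O(N^{-\gamma})\Big)\dd s .
\]
The integrand is bounded, so Doob's inequality gives the first claim. By \eqref{eq:static} and the orthogonality of the modes, the bracket tends to $0$ in $L^2$ unless $i=j$ and $l=-k$. In that case the phases cancel and the limit is $2\sigma_i^2(2\pi k)^2t$. The jumps are $O(|k|N^{-3/2})$, so the martingale central limit theorem \cite[Theorem 7.1.4]{EK} applies.
\end{proof}

It remains to express the current in \eqref{eq:gen} through the fields. The next theorem, proved in Section \ref{sec:BG}, does this. Let $I_N=\Z\cap(-N/2,N/2]$. For $k\notin N\Z$ set
\[
\kappa_{k,q}=\frac{2d_{k-q}d_q}{\mu_{k-q}+\mu_q},\qquad\text{so that }|\kappa_{k,q}|\le1 .
\]

\begin{thm}[Boltzmann--Gibbs principle]\label{thm:BG}
Let $k\notin N\Z$, $1\le i\le n$ and $a_r=e_{-k}(X^i_r)$.
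\begin{itemize}
\item[(a)] For centred $\phi,\psi$, complex numbers $(b_q)_{q\in I_N}$ and $0\le s\le t$,
\[
\E\sup_{u\in[s,t]}\bigg|\int_s^ua_r\sum_{q\in I_N}b_q\Big(Y^\phi_{k-q}Y^\psi_q-\frac{\kappa_{k,q}}NJ^{\phi,\psi}_k\Big)(\eta_r)\,\dd r\bigg|^2
\lesssim(t-s)\sum_{q\in I_N}\frac{|b_q|^2}{\mu_{k-q}+\mu_q}.
\]
\item[(b)] For an integer $1\le K<N/2$, define $R^{i,K}_k$ by
\[
J_k^{\phi^i,E}=w_i\sqrt N\,Y_k^{\phi^i}-\sum_{|q|\le K}Y^{\phi^i}_{k-q}Y^E_q+R_k^{i,K}.
\]
Then
\[
\E\sup_{t\le T}\bigg|\int_0^ta_rR_k^{i,K}(\eta_r)\,\dd r\bigg|^2\lesssim\frac1K+\frac{(K+|k|\log N)^2}N .
\]
\end{itemize}
\end{thm}

Insert (b) and $Y_q^E=\sum_jg_jY_q^{\phi^j}$ into \eqref{eq:gen}. For $k\notin N\Z$, Dynkin's formula becomes
\begin{equation}\label{eq:dynkin}
\begin{aligned}
Z_t^{N,i}(e_k)={}&Z_0^{N,i}(e_k)-\theta^N\!\int_0^tZ_s^{N,i}(e_k)\,\dd s+\cM_t^{N,i}(e_k)+\cR^{N,K}_t\\
&-N^{1/2-\gamma}d_k\sum_{j=1}^ng_j\sum_{|q|\le K}\int_0^te_q(X^j_s-X^i_s)\,Z_s^{N,i}(e_{k-q})Z_s^{N,j}(e_q)\,\dd s .
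\end{aligned}
\end{equation}
The motion of the frame cancels the diverging linear part of the current, since
\begin{equation}\label{eq:theta}
\theta^N=\mu_k+2\pi\ii k\,\ell_i(\bar Z^N)+w_iN^{1-\gamma}(2\pi\ii k-d_k)
=\mu_k+2\pi\ii k\,\ell_i(\bar Z^N)+O(k^2N^{-\gamma}).
\end{equation}
The remainder $\cR_t^{N,K}=N^{1/2-\gamma}d_k\int_0^ta_rR_k^{i,K}(\eta_r)\dd r$ satisfies
\begin{equation}\label{eq:rem}
\E\sup_{t\le T}|\cR_t^{N,K}|^2\lesssim k^2\Big(\frac1K+\frac{(K+|k|\log N)^2}N\Big).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Tightness}

\begin{prop}\label{prop:tight}
For any frames \eqref{eq:frames}, the sequence $(Z^N,\cM^N)$ is tight in $D([0,\infty);(H^{-3})^{2n})$, and its limit points are continuous.
\end{prop}

\begin{proof}
Fix $T$, $k\neq0$ and $K$. By \eqref{eq:static}, the initial value in \eqref{eq:dynkin} is bounded in $L^2$. So are the integrands of the two integral terms, with their prefactors, uniformly in $s$ and $N$. By the Cauchy--Schwarz inequality, the $\frac12$-H\"older norms of these two terms on $[0,T]$ are bounded in $L^2$. The martingale converges to a continuous process. Hence \eqref{eq:rem} gives, for $\eps>0$,
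\[
\lim_{h\to0}\limsup_{N\to\infty}\,\mathbb P\Big(\sup_{s,t\le T,\ |t-s|\le h}|Z_t^{N,i}(e_k)-Z_s^{N,i}(e_k)|>\eps\Big)\lesssim\frac{k^2}{\eps^2K}.
\]
Since $K$ is arbitrary, $Z^{N,i}(e_k)$ is tight with continuous limit points. The same holds for $k=0$, where the process is constant in time, and for $\cM^{N,i}(e_k)$ by Lemma \ref{lem:mart}.

Taking $K=1$ in \eqref{eq:dynkin}--\eqref{eq:rem} gives $\E\sup_{t\le T}|Z_t^{N,i}(e_k)|^2\lesssim1+k^4$. This bound also holds for $k\in N\Z$, where $|Z_t^{N,i}(e_k)|=|\bar Z^{N,i}|$. Therefore
\[
\E\sup_{t\le T}\sum_{|k|>L}(1+k^2)^{-3}\big(|Z_t^{N,i}(e_k)|^2+|\cM_t^{N,i}(e_k)|^2\big)\lesssim\frac1L
\]
uniformly in $N$, which reduces the claim to finitely many modes.
\end{proof}

\subsection{Characterisation of the limit points}

\begin{prop}\label{prop:limit}
For any frames \eqref{eq:frames}, every limit point of $Z^N$ is a stationary energy solution of \eqref{eq:SBE}, with $\lambda_i$ as in \eqref{eq:coeff} and $m_i=\ell_i(\bar Z)+\sum_{j\ne i}\lambda_j\bar Z^j$.
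\end{prop}

\begin{proof}
By Skorokhod's representation we may assume that, along a subsequence, $(Z^N,\cM^N)\to(Z,\cM)$ almost surely, locally uniformly in time. The frames are functions of $Z^N$, and \eqref{eq:dynkin} expresses $\cR^{N,K}$ as a function of $(Z^N,\cM^N)$. So \eqref{eq:dynkin} and \eqref{eq:rem} remain valid. We check the four items of Definition \ref{def:energy}.

\medskip\noindent\emph{Item (i).}
Fix $t$. By the central limit theorem, the Fourier modes $Y_k^{\phi^i}(\eta_t)$ converge jointly to those of white noises $\zeta^i$ of variances $\sigma_i^2$. These are independent because the $\phi^i$ are orthogonal. Along a further subsequence, the numbers $w_iN^{1-\gamma}(t-t_0)$ converge modulo $1$. Thus $Z_t$ has the law of $(\zeta^i)_i$ with each component translated by a function of the masses $\bar\zeta$. The fields $\zeta^i-\bar\zeta^i$ are independent of each other and of $\bar\zeta$, and their laws are translation invariant. So these translations do not change the joint law.

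\medskip\noindent\emph{Item (ii).}
Fix $i$ and $k\ne0$. For a finitely supported sequence $b=(b_q)_{q\in\Z}$ set
\[
Q^k_t(b)=\int_0^t\sum_qb_q\,Z^i_r(e_{k-q})Z^i_r(e_q)\,\dd r,\qquad
\|b\|_k^2=\sum_q\frac{|b_q|^2}{(k-q)^2+q^2}.
\]
Apply Theorem \ref{thm:BG}(a) with $\phi=\psi=\phi^i$. The terms $J_k/N$ vanish in $L^2$ by \eqref{eq:static}, so Fatou's lemma gives
\begin{equation}\label{eq:ito}
\E\sup_{u\in[s,t]}|Q_u^k(b)-Q^k_s(b)|^2\lesssim(t-s)\|b\|_k^2 .
\end{equation}
By continuity, $Q^k(b)$ and \eqref{eq:ito} extend to all $b$ with $\|b\|_k<\infty$. This includes the constant sequence $\one$, for which $\|\one\|_k\lesssim1$. For summable $b$ the extension is still given by the integral above, since $\E|Z^i_r(e_q)|^4\lesssim1$.

Let $\chi(y)=\int\iota(u)e^{2\pi\ii yu}\dd u$ and $b_q^{\eps,k}=\chi(\eps(k-q))\chi(\eps q)$. This sequence is summable because $\iota_\eps\in L^2(\T)$. Expanding in Fourier series,
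\[
\cB_t^\eps[Z^i](f)=\sum_{k\ne0}2\pi\ii k\hat f(k)\,Q^k_t(b^{\eps,k}).
\]
Define the continuous process $\cB_t[Z^i](f)$ by the same series with $\one$ in place of $b^{\eps,k}$. Since $\chi$ is bounded and Lipschitz with $\chi(0)=1$, we have $|1-b_q^{\eps,k}|\lesssim\min\{1,\eps(|k-q|+|q|)\}$. Hence
\[
\|\one-b^{\eps,k}\|_k^2\lesssim\sum_q\min\{q^{-2},\eps^2\}\lesssim\eps .
\]
The law of $Z^N$ is invariant under translations by multiples of $1/N$, so that of $Z$ is invariant under all translations. Translating by $y$ multiplies $Q^k$ by $e_k(y)$. Terms with different $k$ are therefore orthogonal in $L^2$. By \eqref{eq:ito}, the increment of $\cB[Z^i](f)-\cB^\eps[Z^i](f)$ over $[s,t]$ has second moment $\lesssim\eps(t-s)\|\nabla f\|_2^2$. This proves (ii). It also shows that $\cB[Z^i](f)$ has zero quadratic variation, because $\cB^\eps[Z^i](f)$ is absolutely continuous and $\eps$ is arbitrary.

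\medskip\noindent\emph{Item (iii).}
Fix $i$, $k\ne0$, $K$ and $t$, and let $N\to\infty$ in \eqref{eq:dynkin}, path by path. If $\gamma>1/2$, the second line tends to $0$. If $\gamma=1/2$, consider a term with $g_j\ne0$. The function $h_N(s)=Z^{N,i}_s(e_{k-q})Z^{N,j}_s(e_q)$ converges uniformly on $[0,t]$ to $h(s)=Z^i_s(e_{k-q})Z^j_s(e_q)$. There are three kinds of terms.
\begin{itemize}
\item If $j=i$, the phase is $1$. The sum over $q$ of these integrals tends to $Q^k_t(\one_{|q|\le K})$.
\item If $j\ne i$ and $q=0$, the phase is $1$ and the integral tends to $\bar Z^j\int_0^tZ^i_s(e_k)\dd s$.
\item If $j\ne i$ and $q\ne0$, the phase is $e^{\ii\omega_N(s-t_0)}$ with $\omega_N=2\pi q(w_j-w_i)\sqrt N+O(1)$. By Lemma \ref{lem:hyp}, $|\omega_N|\to\infty$. The integral is bounded in modulus by $t\|h_N-h\|_\infty+|\int_0^te^{\ii\omega_Ns}h(s)\dd s|$, which tends to $0$ by the Riemann--Lebesgue lemma.
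\end{itemize}
Together with \eqref{eq:theta}, this shows for every $\gamma\ge1/2$ that $\cR_t^{N,K}$ converges almost surely to
\[
Z^i_t(e_k)-Z^i_0(e_k)-\int_0^tZ^i_s(\Delta e_k-m_i\nabla e_k)\,\dd s+2\pi\ii k\lambda_iQ_t^k(\one_{|q|\le K})-\cM^i_t(e_k).
\]
By \eqref{eq:rem} and Fatou's lemma, this variable has second moment $\lesssim k^2/K$. By \eqref{eq:ito}, $Q_t^k(\one_{|q|\le K})\to Q^k_t(\one)$ in $L^2$ as $K\to\infty$. We obtain the formula in (iii) for $f=e_k$. It is trivial for $k=0$, and it follows for smooth $f$ by summing over $k$.

In particular, $\cM$ is adapted to the completed filtration of $Z$. The martingales $\cM^{N,i}(f)$ are bounded in $L^2$, and $Z^N$ is adapted to their filtration. So the martingale property passes to the limit. The brackets are given by Lemma \ref{lem:mart}.

\medskip\noindent\emph{Item (iv).}
Up to the choice of a right-continuous version, $(\eta_{T-t})_{t\le T}$ is the model with $-E$ in place of $E$. It has the same modes $\phi^i$, with $(w_i,g_i)$ replaced by $(-w_i,-g_i)$. For this model, $X^i_{T-t}$ is a frame of the form \eqref{eq:frames}, with parameters $-\ell_i$ and $T-t_0$. What we have proved therefore applies on $[0,T]$ to $(Z^N_{T-t})$ and its limit $(Z_{T-t})$. This gives (iv).
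\end{proof}

\subsection{Uniqueness of the limit}

Let $\tilde Z^N$ be the fields in the frames \eqref{eq:frames} with $t_0=0$ and
\[
\ell_i(y)=-2\lambda_iy_i-\sum_{j\ne i}\lambda_jy_j .
\]
Let $\tilde Z$ be a limit point, with masses $\bar Z$, and set $U^i=\tilde Z^i-\bar Z^i$. By Proposition \ref{prop:limit}, the transport coefficient of $\tilde Z^i$ is $-2\lambda_i\bar Z^i$. Expanding the square gives
\[
\cB_t[\tilde Z^i](f)=\cB_t[U^i](f)+2\bar Z^i\int_0^tU^i_s(\nabla f)\,\dd s .
\]
Hence $\cB[U^i](f)$ has zero quadratic variation, and $U^i$ satisfies (iii) and (iv) with $m=0$ and the same martingales as $\tilde Z^i$.

Define $W^i$ by $\cM^i(f)=-\sqrt{2\sigma_i^2}\,W^i(\nabla f)$, adding independent Brownian motions as the zero modes. By (iii) and L\'evy's theorem, the $W^i$ are independent cylindrical Brownian motions in a common filtration to which $\tilde Z$ is adapted. They are thus independent of $\tilde Z_0$. By (i), the variables $\bar Z,U_0^1,\dots,U_0^n,W^1,\dots,W^n$ are then independent, with laws that do not depend on the limit point. Theorem \ref{thm:GP} gives $U^i=\Psi_{\lambda_i,\sigma_i}(U^i_0,W^i)$. This determines the law of $\tilde Z$, so the whole sequence $\tilde Z^N$ converges.

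The original fields \eqref{eq:field} are given by
\[
Z_t^{N,i}(f)=\tilde Z_t^{N,i}\big(f(\,\cdot+\ell_i(\bar Z^N)t)\big).
\]
This map does not depend on $N$. It is continuous at continuous paths, because translations form a strongly continuous group of isometries of $H^{-3}$. So $Z^N$ converges in law to the process \eqref{eq:law}. By Proposition \ref{prop:limit} with $\ell_i=0$ and $t_0=0$, this process is a stationary energy solution with the coefficients \eqref{eq:coeff}. \qed

\section{Second order Boltzmann--Gibbs principle}\label{sec:BG}

We now prove Theorem \ref{thm:BG}, using only the computations \eqref{eq:static}--\eqref{eq:gen}. Let $\cE(F)=N^2\sum_z\E|\nabla_zF|^2$, which is twice the Dirichlet form. The first lemma is standard \cite{LZ,KLO}, and we recall its proof.

\begin{lem}\label{lem:KV}
If $F_r(\eta)$ is continuously differentiable in $r$, then
\[
\E\sup_{u\in[s,t]}\Big|\int_s^u\cS F_r(\eta_r)\,\dd r\Big|^2\lesssim\int_s^t\cE(F_r)\,\dd r .
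\]
\end{lem}

\begin{proof}
By stationarity we may take $s=0$. Let $M$ be the Dynkin martingale of $F_u(\eta_u)$. Let $M^*$ be that of $F_{t-u}(\eta_{t-u})$ for the reversed process, whose generator is $\cS-\cA$. When the two formulas are added, the boundary terms and the terms in $\partial_rF$ and $\cA F$ cancel:
\[
M_u+M^*_t-M^*_{t-u}=-2\int_0^u\cS F_r(\eta_r)\,\dd r .
\]
The rates are at most $2N^2$, so $\E|M_t|^2$ and $\E|M_t^*|^2$ are at most $2\int_0^t\cE(F_r)\dd r$. Apply Doob's inequality.
\end{proof}

\begin{lem}\label{lem:dir}
If $\phi,\psi$ are centred and $G=\sum_{q\in I_N}\alpha_qY^\phi_{k-q}Y^\psi_q$, then $\cE(G)\lesssim\sum_{q\in I_N}(\mu_{k-q}+\mu_q)|\alpha_q|^2$.
\end{lem}

\begin{proof}
Write $G=N^{-1}\sum_{x,y}h(x,y)\phi_x\psi_y$ with $h(x,y)=\sum_q\alpha_qe_{k-q}(\frac xN)e_q(\frac yN)$. If $\tau_z$ is the transposition of $z$ and $z+1$, then
\[
N\nabla_zG=\sum_{x,y}\big(h(\tau_zx,\tau_zy)-h(x,y)\big)\phi_x\psi_y .
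\]
This variable has mean zero, since $\nu$ is invariant under exchanges. The bounded variables $\phi_x\psi_y$ and $\phi_{x'}\psi_{y'}$ are uncorrelated unless $\{x,y\}=\{x',y'\}$. Therefore
\begin{align*}
N^2\E|\nabla_zG|^2&\lesssim\sum_{x,y}|h(\tau_zx,\tau_zy)-h(x,y)|^2\\
&\lesssim\sum_{x,y}\Big(|h(\tau_zx,y)-h(x,y)|^2+|h(x,\tau_zy)-h(x,y)|^2\Big).
\end{align*}
Summing over $z$ and using Parseval's identity,
\[
\cE(G)\lesssim\sum_{x,y}\Big(|h(x+1,y)-h(x,y)|^2+|h(x,y+1)-h(x,y)|^2\Big)=\sum_{q\in I_N}(\mu_{k-q}+\mu_q)|\alpha_q|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
(a) The product rule reads $\cS(FF')=F\,\cS F'+F'\cS F+N^2\sum_z\nabla_zF\,\nabla_zF'$. With \eqref{eq:grad} and \eqref{eq:gen}, it gives
\begin{equation}\label{eq:key}
\cS\big(Y^\phi_{k-q}Y^\psi_q\big)=-(\mu_{k-q}+\mu_q)\Big(Y^\phi_{k-q}Y^\psi_q-\frac{\kappa_{k,q}}NJ_k^{\phi,\psi}\Big).
\end{equation}
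The factor $a_r$ has modulus one and depends on $\eta$ only through the masses. The integrand in (a) is therefore $-\cS(a_rG)$, where
\[
G=\sum_{q\in I_N}\frac{b_q}{\mu_{k-q}+\mu_q}\,Y^\phi_{k-q}Y^\psi_q ,
\]
and $\cE(a_rG)=\cE(G)$. Lemmas \ref{lem:KV} and \ref{lem:dir} give the bound.

\medskip
(b) Write $\phi=\phi^i$ and $J=J_k^{\phi,E}$. By \eqref{eq:modes}, $E\phi-w_i\phi$ is constant. As $k\notin N\Z$, Fourier inversion gives
\[
\sum_{q\in I_N}Y^\phi_{k-q}Y^E_q=\sum_xe_k(\tfrac xN)E_x\phi_x=w_i\sqrt N\,Y_k^\phi .
\]
Let $I=\{q\in I_N:|q|>K\}$ and $\beta=N^{-1}\sum_{q\in I}\kappa_{k,q}$. Then
\begin{equation}\label{eq:split}
R_k^{i,K}=J-\sum_{q\in I}Y^\phi_{k-q}Y^E_q=(1-\beta)J-\sum_{q\in I}\Big(Y^\phi_{k-q}Y^E_q-\frac{\kappa_{k,q}}NJ\Big).
\end{equation}
By (a) and $\mu_q\ge16q^2$, the last sum contributes $\lesssim\sum_{|q|>K}q^{-2}\lesssim1/K$.

It remains to see that $\beta$ is close to $1$. Let $q\in I$ and $p=k-q$. We have
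\[
\mu_p+\mu_q-2d_pd_q=d_p(d_{-p}-d_q)+d_q(d_{-q}-d_p),\qquad|d_{-p}-d_q|=|d_{-q}-d_p|=|d_k| .
\]
It follows that
\[
|1-\kappa_{k,q}|\le|d_k|\,\frac{|d_p|+|d_q|}{|d_p|^2+|d_q|^2}\le\frac{2|d_k|}{|d_q|}\le\frac{\pi|k|}{|q|},
\]
and so
\[
N|1-\beta|\le2K+1+\sum_{q\in I}|1-\kappa_{k,q}|\lesssim K+|k|\log N .
\]
By \eqref{eq:static}, $\E|J|^2\lesssim N$. The Cauchy--Schwarz inequality in time then shows that the term $(1-\beta)J$ in \eqref{eq:split} contributes $\lesssim(K+|k|\log N)^2/N$.
\end{proof}

\appendix
\section{The constants of the $ABC$ model}\label{app}

We verify \eqref{eq:table}. For $\rho$ uniform on $\{A,B,C\}$, the centred function $E$ is $\mathsf a\bar\xi^A+\mathsf b\bar\xi^B$, and
\[
(\bar\xi^\alpha)^2=\tfrac13\bar\xi^\alpha+\tfrac29,\qquad\bar\xi^A\bar\xi^B=-\tfrac13(\bar\xi^A+\bar\xi^B)-\tfrac19 .
\]
Hence $\phi=\bar\xi^A+D\bar\xi^B$ has variance $\frac29(1-D+D^2)$, and $V\phi=w\phi$ if and only if
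\[
3w=\mathsf a-\mathsf b-\mathsf aD,\qquad3wD=-\mathsf b+(\mathsf b-\mathsf a)D .
\]

In Cases \textbf{(I)} and \textbf{(II)}, that is $\mathsf b=\mathsf a$ and $\mathsf b=0$, the pairs $(D_\pm,w_\pm)$ in \eqref{eq:table} solve these equations. The two modes are orthogonal, since $9\rho(\phi^+\phi^-)=2+2D_+D_--D_+-D_-=0$. Their variances are $\sigma_+^2=\frac23$ and $\sigma_-^2=\frac29$. Finally $E=\mathsf a\phi^-$, so $g_+=0$ and $g_-=\mathsf a$.

In Case \textbf{(III)}, eliminating $D$ gives $9w^2=\mathsf a^2+\mathsf b^2-\mathsf a\mathsf b$. Thus $w_\pm=\pm\delta/2$ and $D_\pm=c_\mp/\mathsf a$. The modes are orthogonal because $w_+\ne w_-$. The relation $E=g_+\phi^++g_-\phi^-$ reads
\[
g_++g_-=\mathsf a,\qquad g_+c_-+g_-c_+=\mathsf a\mathsf b .
\]
Since $c_+-c_-=3\delta$, its solution is $g_\pm=\pm\mathsf a(c_\pm-\mathsf b)/(3\delta)$.

\end{document}
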